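# Duality and Morita theory for algebraic theories with variable binding

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiore and Mahmoud proved that second-order equational presentations are equivalent to second-order algebraic theories. We extend this to a duality with an intrinsically axiomatised class of categories, for any set of sorts and every order. We then solve the Morita problem they proposed: two second-order theories have equivalent categories of models exactly when they are full corners of a common theory. The first-order classification by matrix powers and idempotent modifications fails at second order. In fact, a theory with four operators and two axioms is Morita equivalent to a theory that has no finite signature. The classification does survive for first-order presentations read in second-order logic.

## 1. Introduction

### Previous results

Fiore and Mahmoud [FM] associate a theory M(E) with each one-sorted second-order presentation E in the sense of Fiore and Hur [FH]. They prove

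SOEP ≃ SOAT and E-Mod ≃ Mod M(E).

Here SOEP and SOAT are the categories of presentations and theories, with provably equal syntactic translations identified. Mod T is the category of finite-product-preserving functors T → Set.

Arkor and McDermott [AM, Ark] extended the subject to many sorts and all orders, and proved a correspondence with monads. Uemura [Uem] treated a dependently typed analogue of the universal exponentiable object.

At first order much more is known. Categories of models have an intrinsic characterisation and are dual to theories [Law, ALR, ARV]. Call two theories *Morita equivalent* if their categories of models are equivalent. Dukarm and McKenzie [Duk, McK; see also Por] showed that every Morita equivalence of one-sorted first-order theories is a matrix power followed by modification along an invertible idempotent.

Fiore and Mahmoud close their paper by proposing the study of second-order Morita equivalence. To my knowledge this has remained open. (Isaev [Isa] uses the name for a different, homotopical notion.)

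### New results

**Theorem A (duality).** For every set S of sorts and every order 1 ≤ n ≤ ω, the functor Mod is a dual equivalence between S-sorted nth-order theories and the intrinsically defined (S,n)-varieties of Section 2. In particular,

SOEP ≃ SOAT ≃ Var({∗},2)ᵒᵖ.

A locally small category 𝒦 is equivalent to E-Mod for some second-order presentation E if and only if it is cocomplete and has an object P such that:

- 𝒦(P,−) preserves sifted colimits;
- the functors 𝒦(P, − + k·P), for k ≥ 0, are representable and jointly reflect isomorphisms.

The remaining theorems concern one-sorted second-order theories, the setting of [FM]. Section 3 defines the *corner* uRu of a theory R at an idempotent unary term u. It also defines *fullness* of u, which is witnessed by a single equation.

**Theorem B (Morita theorem).** T and T′ are Morita equivalent if and only if there are a theory R and full idempotents u, v of R with T ≅ uRu and T′ ≅ vRv. If T is finitely presented, R can be chosen finitely presented.

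Call two theories *classically equivalent* if they are related by the Dukarm–McKenzie constructions.

**Theorem C (failure of the classical theory).**

1. There are two finitely presented theories that are Morita equivalent but not classically equivalent.
2. There is a theory with four operators and two axioms that is Morita equivalent to a theory having no presentation with finitely many operators.

Thus the category of models does not determine whether a second-order theory is finitely presentable. At first order it does.

**Theorem D (first-order presentations).** Let L and L′ be one-sorted first-order presentations, read as second-order ones. Every theory Morita equivalent to M(L) is classically equivalent to it. Moreover, M(L) and M(L′) are Morita equivalent if and only if the ordinary varieties of L and L′ are equivalent categories.

### Standard facts used

"Cartesian" means having, or preserving, finite products. For a small cartesian category T, write T̂ for its idempotent completion and yZ = T(Z,−). We use the following from [ALR, ARV].

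**(F1)** Mod T is cocomplete, and its sifted colimits are pointwise. Every model is a sifted colimit of representables, and y turns finite products into coproducts. Sifted categories are connected, and sifted colimits commute with finite products in Set.

**(F2)** T̂ is dual to the full subcategory of those P in Mod T for which Hom(P,−) preserves sifted colimits. Moreover, Mod T ≃ Mod T′ if and only if T̂ ≃ T̂′.

## 2. The duality

### Theories

If Γ is a finite list of types and s ∈ S, then (Γ→s) is a *type*. Its *order* is one more than the largest order in Γ, and is 1 if Γ is empty. In the empty case we write the type as s. A list is *bindable* if its entries have order less than n.

An **(S,n)-theory** is a small category T whose objects are the finite lists of types of order at most n, equipped with:

- projections making each list the product of its entries;
- for each τ = (Γ→s), a map ev_τ : τ×Γ → s exhibiting τ as the exponential Γ⇒s.

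The projection of a one-element list is the identity, as is ev_s. A *translation* is an identity-on-objects functor preserving the projections and evaluations.

Bindable lists are exponentiable, with Γ⇒(Δ→s) = (ΓΔ→s), and translations commute with Γ⇒−. This is a curried form of the definition in [AM]. For one sort and n = 2 it gives SOAT, by the universal property of the theory of equality in [FM].

### Varieties

Let 𝒦 be a locally small cocomplete category with functors U_s : 𝒦 → Set for s ∈ S. We define functors U_τ by recursion on types.

Suppose U_σ is represented by P_σ for each entry σ of Γ. Put

U_Γ = ∏U_σ,  P_Γ = ∐P_σ,  A[Γ] = A + P_Γ,  U_(Γ→s)(A) = U_s(A[Γ]).

Thus A[Γ] is A with an indeterminate x_Γ ∈ U_Γ(A[Γ]) adjoined. A map A[Γ] → B is a pair [f,b] with f : A → B and b ∈ U_Γ B.

We call (𝒦,U) an **(S,n)-variety** if:

- **(V1)** each U_s preserves sifted colimits;
- **(V2)** each U_τ of order at most n is representable;
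- **(V3)** these U_τ jointly reflect isomorphisms.

For τ = (Γ→s), define a natural transformation ev_τ : U_τ×U_Γ → U_s by

ev_τ(f,a) = U_s([1,a])(f).  (1)

A *morphism* (𝒦′,U′) → (𝒦,U) is a functor H : 𝒦′ → 𝒦, with isomorphisms θ_s : U_sH ≅ U′_s, that commutes with adjoining indeterminates. Precisely, suppose Γ is bindable and θ_Γ has been defined. We require that

κ = [H(in), θ_Γ⁻¹(x_Γ)] : (HA)[Γ] → H(A[Γ])

be invertible for every A, and we put θ_(Γ→s) = θ_s∘U_sκ. No preservation of limits or other colimits is assumed.

We identify two morphisms if they are related by a natural isomorphism compatible with the θ_s. Induction on types shows that such an isomorphism is compatible with every κ and θ_τ. It also shows that morphisms compose, the comparison map of a composite being Hκ′∘κ. This defines the category Var(S,n). Any equivalence of categories commuting with the U_s is an isomorphism in it.

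The following lemma is the familiar description of polynomial extensions; compare [LS] and the coexponentials of [AM].

**Lemma 1.** For A ∈ Mod T and bindable Γ, there is a natural isomorphism A + yΓ ≅ A(Γ⇒−).

*Proof.* The constant-function maps Z → (Γ⇒Z) give a map A → A(Γ⇒−). The name of id_Γ gives a map yΓ → A(Γ⇒−). For A = yΔ, their copairing is the currying bijection T(Δ×Γ,−) → T(Δ,Γ⇒−).

Both sides preserve sifted colimits in A: the left because these colimits are connected, the right because they are pointwise. Now apply (F1). ∎

### Proof of Theorem A

**Step 1: models form a variety.** Equip Mod T with U_sA = A(s). By Lemma 1 and induction on types, U_τA ≅ A(τ), so we may take P_τ = yτ. Conditions (V1)–(V3) follow.

For a ∈ A(Γ), evaluation at a is a map A(Γ⇒−) → A. It is the identity on constants and sends the indeterminate to a, so it is [1,a]. Hence (1) is the map A(ev_τ).

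A translation F : T → T′ commutes with Γ⇒−, with constants, and with names of identities. Therefore restriction F\* : Mod T′ → Mod T is a morphism of varieties. Under the identifications just made, all its θ_τ are identities.

**Step 2: Mod is full and faithful.** Let (H,θ) : Mod T′ → Mod T be a morphism. For f : Γ → Δ in T, the map

θ_Δ ∘ (HA)(f) ∘ θ_Γ⁻¹ : A(Γ) → A(Δ)

is natural in A. By Yoneda it equals A(Ff) for a unique morphism Ff of T′. This defines an identity-on-objects functor F that preserves projections.

Let τ = (Γ→s) and a ∈ U_Γ(HA). Checking on the two summands of (HA)[Γ] gives

H([1,θ_Γa]) ∘ κ = [1,a].

Apply U_s and use naturality of θ_s. The result is θ_s(ev_τ(f,a)) = ev_τ(θ_τf, θ_Γa). So F preserves evaluations and is a translation.

By construction, θ is an isomorphism H ≅ F\*. Also, F depends only on the class of (H,θ), and the construction recovers any translation from its restriction functor.

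**Step 3: Mod is essentially surjective.** Given a variety (𝒦,U), define

T(Γ,Δ) = Nat(U_Γ,U_Δ) ≅ 𝒦(P_Δ,P_Γ),

with the evident projections and the evaluations (1). For τ = (Γ→s), Yoneda gives

T(Δ,τ) ≅ U_τ(P_Δ) = U_s(P_Δ+P_Γ) ≅ T(Δ×Γ,s).

An element f ∈ U_τ(P_Δ) corresponds on the right to the transformation

(d,a) ↦ U_s([d,a])(f) = ev_τ(U_τ(d)f, a).

So the bijection is induced by ev_τ, and T is a theory.

Define N : 𝒦 → Mod T by (NA)(Γ) = U_ΓA. Each U_τ preserves sifted colimits, by (V1) and connectedness. Hence so does N.

Since 𝒦 is cocomplete, N has a left adjoint Λ, which sends a model to the colimit of the P_Γ over its elements. We have ΛyΓ = P_Γ, so the unit is invertible on representables. By (F1) it is invertible everywhere. By (V3), N reflects isomorphisms, so a triangle identity shows that the counit is invertible. Thus N is an equivalence commuting with the U_s.

The second-order statements follow by taking one sort and n = 2, and applying the two equivalences of [FM]. ∎

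## 3. The Morita theorem

From now on, theories are one-sorted and second-order. The *generic object* of a theory is its sort. Write Z ◁ W when Z is a retract of W.

Let C be a cartesian category in which idempotents split. Suppose Z⇒W exists, Z′ ◁ Z and W′ ◁ W. Then Z′⇒W′ is obtained by splitting the induced idempotent on Z⇒W. In particular, exponentiable objects are closed under retracts, as well as under finite products.

For exponentiable X, put X_k = (Xᵏ⇒X). Let **C[X]** be the theory of all morphisms between finite products of the X_k. Let ⟨X⟩ be the class of retracts of these products. It is the least class containing X and closed under finite products, retracts and X⇒−.

Call X a **generator** if ⟨X⟩ contains every object. Then C is the idempotent completion of C[X]. The generic object of a theory T is a generator of T̂.

We use the classifying property of M(E) in the following form.

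**(F3)** Translations M(E) → C[X] correspond to interpretations of the operators on X that satisfy the axioms. Each extends to a cartesian functor from the idempotent completion of M(E) to C, preserving exponentials by retracts of powers of the generic object. Such a functor is determined up to isomorphism by the interpretation.

The first assertion is the interpretation of terms in the internal language [FM]. The rest follows because functors preserve splittings of idempotents.

### Classical equivalence

Let X be the generic object of T. We say T′ is **classically equivalent** to T if T′ ≅ T̂[Y], where Y ◁ Xᵏ and X ◁ Yˡ for some k and l.

Passing from X to Xᵏ is the matrix power. Passing from Xᵏ to Y is the modification along an invertible idempotent. Such a Y is a generator, since X_j ◁ (Y_{lj})ˡ. Classical equivalence is an equivalence relation, so iterating these constructions gives nothing more.

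### Corners

Let R have generic object Y. Let u : Y → Y be idempotent, with image X in R̂. The **corner** uRu is R̂[X]. Its operations are the terms unchanged, up to provable equality, by inserting u at the root, around free variables, and around metavariables and their arguments.

Call u **full** if, for some k and l, there are terms

M:[1] ▷ z₁,…,z_k ⊢ s_j (1 ≤ j ≤ l)  and  N₁:[k],…,N_l:[k] ▷ y ⊢ r

such that R proves

r{ N_j := (z₁,…,z_k) u(s_j[uz₁/z₁,…,uz_k/z_k]) }_j ≡ M[y].  (2)

Equation (2) says exactly that (Y⇒Y) ◁ (X_k)ˡ.

**Lemma 2.** The idempotent u is full if and only if X is a generator of R̂.

*Proof.* Suppose u is full, so that Y⇒Y lies in ⟨X⟩. The maps y ↦ (const y, uy) and (f,x) ↦ f(x) show that Y ◁ (Y⇒Y)×X. Hence Y ∈ ⟨X⟩.

Also (Y⇒X) ◁ (Y⇒Y), so Y⇒X_k ≅ Xᵏ⇒(Y⇒X) lies in ⟨X⟩ for every k. Therefore ⟨X⟩ is closed under Y⇒−. It thus contains ⟨Y⟩, which is everything.

Conversely, suppose (Y⇒Y) ◁ ∏X_{k_j}. Choose k ≥ 1 with k ≥ k_j for all j. If k_j ≥ 1, then X^{k_j} ◁ Xᵏ. If k_j = 0, then X has a global element because Y⇒Y has one, and again X^{k_j} ◁ Xᵏ. So X_{k_j} ◁ X_k for all j, and u is full. ∎

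### Proof of Theorem B

By Lemma 2 and (F2), a full corner of R is Morita equivalent to R.

Conversely, let T and T′ be Morita equivalent. By (F2), T ≅ C[X] and T′ ≅ C[Y] for two generators X and Y of one category C.

There is a morphism X → Y, because Y is a retract of a product of objects X_k, each of which receives a morphism from X. Symmetrically, there is a morphism Y → X. Hence X and Y are both retracts of the exponentiable object Z = X×Y.

Since X_k ◁ Z_k, the object Z is a generator. Put R = C[Z], and let u and v be idempotents on Z with images X and Y. They are full by Lemma 2, and their corners are T and T′.

The last assertion of Theorem B follows from the next proposition, since X ◁ Z. ∎

## 4. When finite presentability transfers

**Proposition 3.** Let X and Y be generators of C with X ◁ Yᵏ. If C[X] is finitely presented, then so is C[Y].

*Proof.* Put R = C[Y] and identify C with R̂. An *approximation* is a finitely presented theory R′, with generic object Y′, and a translation π : R′ → R. We also write π for its extension to idempotent completions.

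We may enlarge an approximation by finitely many operators with chosen images in R, and by finitely many equations true in R. In this way we can:

- lift a morphism between objects in the image of π;
- identify two parallel morphisms having the same image;
- invert a morphism whose image is invertible.

Enlargement preserves products, retracts, and exponentials by retracts of powers of Y′. We start from the empty presentation and enlarge finitely many times.

First lift the idempotent on Yᵏ that defines X. This gives X′ ◁ Y′ᵏ lying over X. Next lift the operators of a finite presentation of C[X] to X′, and impose its axioms. By (F3) we obtain a cartesian functor J : C → R̂′ that preserves exponentials by X, with JX ≅ X′, and an isomorphism α : πJ ≅ id.

Enlarge so that α_Y lifts to an isomorphism β : JY → Y′. Consider the comparison maps

γ_Z : J(Y⇒Z) → (JY⇒JZ).

The map πγ_X is invertible, because π preserves exponentials by JY ≅ Y′ and πJ ≅ id. Enlarge so that γ_X is invertible.

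The objects Z for which γ_Z is invertible are closed under finite products and retracts. They are closed under X⇒− as well, because J preserves exponentials by X and exponentials commute. Since X is a generator, every γ_Z is invertible.

Thus J and β induce a translation σ : R → R′. We have πσ = id, because α is natural and πβ = α_Y.

Finally, let q : R′ → R″ impose the equation o = σπ(o) for each of the finitely many operators o of R′. Then qσπ = q, and π factors through a translation R″ → R. This translation is inverse to qσ. So R ≅ R″ is finitely presented. ∎

In particular, classical equivalence preserves finite presentability. The same proof with exponentials omitted shows that finite presentability is a Morita invariant of one-sorted first-order theories.

## 5. Proof of Theorem C

### Part 1: modules over varying Boolean rings

Let 𝒦 be the two-sorted variety of pairs (B,V), where B is a unital Boolean ring, possibly zero, and V is a B-module. Put

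U(B,V) = V,  U′(B,V) = B×V.

Adjoining a free module element to (B,V) gives (B,V⊕B). Adjoining a free ring element gives (B²,V²). So every functor U_τ or U′_τ has the form Bᵃ×Vᵇ, and is represented by a free algebra. In particular, U with k indeterminates adjoined is V×Bᵏ.

Hence (𝒦,U) and (𝒦,U′) satisfy (V1)–(V3). By Theorem A and (F2), they are the varieties of Morita equivalent theories C[X] and C[Y]. We have X ◁ Y, because U is a retract of U′.

The initial object of 𝒦 is (𝔽₂,0). So X has one global element and Y has two. Every retract of a power of X has exactly one global element. The two theories are therefore not classically equivalent.

It remains to present C[X] finitely, since Proposition 3 then applies to C[Y]. Take operators 0 and +, the axioms of 𝔽₂-vector spaces, and

M[x+x′, y+y′] ≡ M[x,y] + M[x′,y′] + M[0,0],  (3)

N[N[x]+N[0]] ≡ N[x].  (4)

A model is an abstract clone A with vector space operations, in which (3) and (4) hold for all operations, with any number of extra parameters. Put

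V = A(0),  B = {b ∈ A(1) : b(0) = 0}.

By (3), the members of B are additive. So B is a ring under addition and composition, and V is a B-module. By (4), B is Boolean.

Equation (3) also gives M[x,y] = M[x,0] + M[0,y] + M[0,0]. By induction on k, every element of A(k) is therefore uniquely of the form v + b₁x₁ + … + b_kx_k.

Conversely, for any (B,V), these formal affine expressions form a clone satisfying the axioms. The two constructions are functorial and mutually inverse up to isomorphism, and they identify A(0) with U. By Theorem A, this finite presentation presents C[X]. ∎

### Part 2: a full corner with no finite signature

Let R have operators u:(0), s:(1,0), r:(1,0) and o:(1), and the two axioms

u(u(x)) ≡ u(x),

r( (z) u(s((x)M[x], u(z))), y ) ≡ M[y].

No axiom mentions o. Let Y be the generic object and X the image of u. The second axiom is an instance of (2). So T = uRu is Morita equivalent to R.

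Suppose T has a presentation with finitely many operators g₁,…,g_p. Represent each g_i by a term of R with metavariables and no free variables. Choose m ≥ 1 larger than the number of variables in scope at any subterm of these terms.

We construct two interpretations of R in G-sets, where G = ℤᵐ. The exponentials of G-sets are the full function sets, with the conjugation action. Call an element *smooth* if its stabiliser has finite index.

**The carriers.** Let 𝐗 consist of countably infinitely many copies of G/K for each finite-index subgroup K. It is countable, and all its elements are smooth. Choose distinct fixed points x₀ and x₁ in 𝐗. Put

𝐘 = 𝐗 ⊔ Z₁ ⊔ … ⊔ Z_m,

where Z_i is a copy of ℤ on which G acts by translation through the ith coordinate.

**Claim 1.** There is an equivariant injection j : 𝐘^𝐘 → 𝐗^𝐗 with an equivariant left inverse ρ.

The set 𝐘^𝐘 has cardinality 2^ℵ₀. So for the injection it suffices to find, for each subgroup H, continuum many orbits of type G/H in 𝐗^𝐗.

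The group G/H is finitely generated abelian, hence residually finite. Thus H is the intersection of the proper finite-index subgroups K containing it, the empty intersection being G. For each such K choose one point of 𝐗 with stabiliser K, and let D be the set of chosen points.

For any set B of fixed points, D∪B meets each orbit at most once, so its setwise stabiliser is H. Different sets B give different orbits of subsets. The indicator functions of these subsets, with values x₀ and x₁, supply the required orbits.

Define ρ to invert j on its image and to send everything else to id_𝐘. This proves the claim.

**The interpretations.** Interpret Y as 𝐘. Let u fix 𝐗 and send every Z_i to x₀. Put

s(f,z) = j(f)(uz),  r(h,y) = ρ(u∘h|_𝐗)(y).

These maps are equivariant and satisfy both axioms. Interpret o in two ways:

- o₀(f) = x₀ for all f;
- o₁(f) = x₁ if the stabiliser of f is trivial, and o₁(f) = x₀ otherwise.

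By (F3) we obtain functors I₀, I₁ : R̂ → G-Set. They restrict to two translations T → G-Set[𝐗]. Call a morphism g of T *good* if I₀g and I₁g agree on smooth elements.

**Claim 2.** Every morphism of T is good.

Consider the term chosen for g_i, and give its metavariables smooth values. We show by induction on subterms that the two interpretations agree, for all values in 𝐘 of the variables in scope.

Only a subterm o((x)t) needs an argument. By induction, o receives the same function f in both interpretations. By equivariance, f is fixed by every group element that fixes the values of the metavariables and of the variables in scope.

The metavariable values are fixed by a subgroup of finite index. Each variable value is fixed by a subgroup of finite index or by a coordinate hyperplane. There are fewer than m variables, so the intersection of all these subgroups is nontrivial. Hence o₁(f) = x₀ = o₀(f). Thus each g_i is good.

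Projections and evaluations are good, and tuples of good morphisms are good. Composites of good morphisms are good, because equivariant maps preserve smoothness. Currying with respect to X preserves goodness, because (a,x) is smooth whenever a is smooth and x ∈ 𝐗. These constructions generate T from its operators, which proves the claim.

**A morphism that is not good.** Apply Lemma 2 to the presentation with o omitted. It gives objects A and B of T and maps, defined without o,

i : (Yᵐ⇒(Y⇒Y)) → A,  q : A → (Yᵐ⇒(Y⇒Y)),  i′ : (Yᵐ⇒Y) → B,

such that qi = id and i′ is a split monomorphism. The functors I₀ and I₁ agree on these maps. Consider the morphism

h = i′ ∘ (Yᵐ⇒o) ∘ q : A → B

of T.

Let F : 𝐘ᵐ → 𝐘^𝐘 send (y₁,…,y_m) to the indicator function of {y₁,…,y_m}. Since F is equivariant, it is a fixed point of the exponential. So i(F) is smooth.

If y_k ∈ Z_k for every k, then F(y₁,…,y_m) has trivial stabiliser. Hence o₀∘F ≠ o₁∘F. Since i′ is interpreted by an injection, I₀h and I₁h differ at i(F). This contradicts Claim 2. ∎

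This example also shows that the hypothesis X ◁ Yᵏ cannot be dropped from Proposition 3.

## 6. Proof of Theorem D

Let T = M(L), with generic object X. Its terms are first-order terms in which metavariables act as extra function symbols.

Two terms are equal in T exactly when their equality follows from L in first-order logic. Indeed, first-order derivations are second-order derivations. Conversely, second-order logic is sound in every L-algebra with arbitrary functions assigned to the metavariables, so Birkhoff's completeness theorem applies. In particular, the powers of X form the Lawvere theory of L.

Let Y be any generator of T̂. We show that X and Y are each a retract of a power of the other. By (F2), this proves the first assertion.

### Supports

Suppose L does not prove x = y. Let Ω be a set of extra function symbols. Let 𝐁 be the free algebra for L together with Ω, on infinitely many variables.

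As an L-algebra, 𝐁 is free on its *atoms*. These are the variables and the elements ω(b₁,…,b_k), where ω ∈ Ω and b_i ∈ 𝐁. Distinct such expressions denote distinct atoms. This is the description of the sum of a theory with a free theory in [HPP].

Let supp(b) be the intersection of all sets of atoms whose generated L-subalgebra contains b. It is finite and commutes with permutations of the variables. We need three further properties.

- **(S1)** For any atom z, the element b lies in the L-subalgebra generated by supp(b)∪{z}. Indeed, replacing an atom outside supp(b) by z fixes b, and we can make such replacements one at a time.
- **(S2)** The support of an atom is that atom alone. Otherwise the same replacement would identify two free generators.
- **(S3)** If a term t has value b, then each atom in supp(b) is the value of a subterm of t with the same head. Indeed, t is an L-term in its maximal subterms that are variables or have head in Ω.

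### Step 1: Y is a retract of a power of X

If L proves x = y, then X_k is terminal for k ≥ 1, and the assertion is immediate. Assume it does not.

Let Y be the image of an idempotent e on an object W of T, with metavariables F₁,…,F_p. Write the components of e as terms e_j(x̄). Call a term headed by one of the F_i an *F-term*.

As in the proof of Theorem B, there is a morphism Y → X. It yields a variable-free term c : W → X.

The exponential Y⇒X is a retract of an object Z₀ of T. So evaluation extends to a morphism ε : Z₀×W → X with the following property. Every φ : Z×W → X in T with φ∘(1×e) = φ has the form ε∘(h×1), for some h : Z → Z₀.

Represent ε by a term containing k occurrences of the F_i. This term has no binders, and the terms of h contain no F_i. So substituting h may copy or discard F-subterms, but every F-subterm of the result is the image of one of the original k. Therefore:

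> (∗) Every such φ is represented by a term with at most k distinct F-subterms.

Fix j. Let t(x̄) be an F-subterm of e_j(x̄) whose value lies in supp(e_j(x̄)). Take k+1 disjoint tuples of variables x̄₀,…,x̄_k and a new metavariable g of arity k+1. We work in 𝐁 with Ω = {F₁,…,F_p,g}. Since e is idempotent, (∗) applies to

φ = g(e_j(x̄₀),…,e_j(x̄_k)).

Choose a representative of φ as in (∗). By (S2) and (S3), it has a subterm g(t₀,…,t_k) in which each t_i has the value of e_j(x̄_i). By (S3) again, each t(x̄_i) has the value of an F-subterm of the representative.

Two of these k+1 values must therefore coincide. So L proves t(x̄) = t(x̄′) for disjoint tuples x̄ and x̄′. Hence it proves t(x̄) = t(c,…,c).

Thus every atom in supp(e_j(x̄)) is either a variable in x̄ or the value of a variable-free term over W. Apply (S1) with a fresh variable z, and then substitute c for z. Doing this for all j gives

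e_j(x̄) = w_j(x̄,d₁,…,d_a),

where the w_j are L-terms and the d_i : W → X are variable-free. So e factors through Xᵃ, and Y ◁ Xᵃ.

### Step 2: X is a retract of a power of Y

Since Y is a generator, there is a split epimorphism ρ : Q → X with Q = ∏(Y^{n_j}⇒Y). By Step 1, Q is a retract of

Q′ = ∏(X^{an_j}⇒Xᵃ),

which is an object of T.

Extend ρ to a term Q′ → X, and write this term as an L-term in its maximal metavariable-headed subterms. Each of these subterms is a coordinate of a map Q′ → Xᵃ obtained by evaluating one factor of Q′ at some argument. Restricted to Q, that map factors through Y.

Hence ρ factors through a power Yˡ. So does id_X, and X ◁ Yˡ.

### Step 3: the second assertion

Suppose M(L) and M(L′) are Morita equivalent, so M(L′) ≅ T̂[Y] for a generator Y. The Lawvere theories of L and L′ are then the full subcategories on the powers of X and of Y. By Steps 1 and 2 they have the same retracts. So the two varieties are equivalent, by (F2).

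Conversely, let D be the idempotent completion of the Lawvere theory of L. By (F3), the inclusion D → T̂ has the following universal property. Take any cartesian functor with exponentiable values from D to an idempotent-complete cartesian category. It extends, uniquely up to isomorphism, to a cartesian functor on T̂ that preserves exponentials by objects of D.

This property mentions only D. By (F2), D is determined by the variety of L. So equivalent varieties give equivalent categories T̂, and hence Morita equivalent second-order theories. ∎

The models of M(L) are the abstract clones equipped with a homomorphism from the clone of L. Theorem D therefore has a purely first-order consequence.

**Corollary 4.** For abstract clones A and A′, the coslice categories A/Clone and A′/Clone are equivalent if and only if the varieties of A and A′ are equivalent categories.

I do not know whether Theorem C(2) has an analogue at the finite orders n ≥ 3.
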